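\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Short proofs for the Boltzmann-Dirac-Benney equation]{Analytic solutions of the semiconductor Boltzmann-Dirac-Benney equation:\\ short proofs of existence and ill-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

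\begin{document}

\begin{abstract}
We give a short proof of Braukhoff's theorem that the kinetic equation
\[
\pa_t f+\na_p\epsilon\cdot\na_x f-U\na_x n_f\cdot\na_p f=\gamma n_f(1-\eta n_f)(\F_f-f)
\]
for ultracold atoms in an optical lattice has a unique local analytic solution for analytic data. The proof is a single contraction in a Banach algebra of Taylor series. An addition formula for the Fermi function makes it uniform up to the vacuum, so that it covers the torus and the whole space at once.

A second contraction yields ill-posedness in Sobolev spaces near unstable Fermi--Dirac equilibria. This result is proved in a corrected form. We show that the original statement fails for weak interactions in dimension $d\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

Cold fermionic atoms in a standing light wave move much like electrons in a crystal. Since they carry no charge, they interact only when they meet on the same lattice site. In the kinetic description of such a cloud \cite{SHR12}, the potential is therefore a multiple of the density, and the force has one derivative less than the unknown.

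The distribution function $f(x,p,t)$, with $x\in\R^d$ and $p\in\T^d=\R^d/\Z^d$, solves
\begin{equation}\label{be}
\pa_t f+u(p)\cdot\na_x f-U\na_x n_f\cdot\na_p f=\gamma n_f(1-\eta n_f)(\F_f-f),
\end{equation}
where $u=\na_p\epsilon$ and $\epsilon(p)=-2\epsilon_0\sum_{i=1}^d\cos(2\pi p_i)$. The parameters $\epsilon_0,\eta>0$, $\gamma\geq0$ and $U\in\R$ are fixed throughout, and all constants may depend on them and on $d$. We write
\[
\av h:=\int_{\T^d}h\,dp,\qquad \psi=(\psi_0,\psi_1):=(1,\epsilon),\qquad (n_f,E_f):=\av{\psi f}.
\]
For $\lambda=(\lambda_0,\lambda_1)\in\R^2$, let
\[
F_\lambda:=\frac1{\eta+e^{-\lambda\cdot\psi}},\qquad w_\lambda:=F_\lambda(1-\eta F_\lambda),\qquad m_\lambda:=\av{F_\lambda}(1-\eta\av{F_\lambda}).
\]
At each $(x,t)$, the local equilibrium $\F_f$ is the Fermi--Dirac distribution $F_\lambda$ with $\av{\psi F_\lambda}=\av{\psi f}$.

For a parabolic band and $\gamma=0$, the counterpart of \eqref{be} is the Vlasov-Dirac-Benney equation. Jabin and Nouri \cite{JaNo11} solved it for analytic data. Grenier and Nguyen \cite{GrNg19} gave a short construction based on Galerkin approximation and a differential inequality for generator functions, and \cite{AMT24} treats potentials that are nonlinear in the density. In Sobolev spaces, the equation is well-posed for Penrose stable data \cite{HaRo16} and ill-posed near unstable profiles \cite{BaNo12,BaBe13,HaNg16,Bar18}.

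Equation \eqref{be} itself was studied by Braukhoff \cite{Bra}; see \cite{Bra18} for a variant with a fixed equilibrium. His existence proof nests two fixed-point arguments in time-dependent norms of Mouhot--Villani type \cite{MoVi11}. It also needs composition estimates of Fa\`a di Bruno type, a comparison with solutions that are affine in $x$, and bounds from \cite{Bra17} on all derivatives of the equilibrium with respect to its moments.

\subsection*{Focus of this article}

Our main purpose is a short, self-contained proof of the existence theorem \cite[Theorem 1.1]{Bra}. Analyticity of a solution means joint real analyticity in $(x,p,t)$, including at $t=0$.

\begin{theorem}\label{thm.torus}
For every analytic $f_0:\T^d\times\T^d\to(0,\eta^{-1})$ there is $T>0$ such that \eqref{be} has exactly one analytic solution on $\T^d\times\T^d\times[0,T)$ with initial datum $f_0$.
\end{theorem}

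The dependence on the datum is in general not H\"older continuous in Sobolev norms.

\begin{theorem}\label{thm.ill}
Assume that $\lambda\in\R^2$ satisfies
\begin{equation}\label{unstable}
U\lambda_1\av{w_\lambda}>1.
\end{equation}
For every sufficiently small $\tau>0$ there are classical solutions $f_\delta:\R^d\times\T^d\times[0,\tau]\to(0,\eta^{-1})$ of \eqref{be}, analytic in $(x,p)$, such that
\begin{equation}\label{quotient}
\lim_{\delta\to0}\frac{\|f_\delta(t)-F_\lambda\|_{L^1(B_\delta(x,p))}}{\|f_\delta(0)-F_\lambda\|^\theta_{W^{k,\infty}(\R^d\times\T^d)}}=\infty
\end{equation}
for all $k\in\mathbb N$, $\theta>0$, $x\in\R^d$, $p\in\T^d$ and all $t\in(0,\tau]$ with $t>(1-\theta)\tau$.
\end{theorem}

This is less than is asserted in \cite[Theorem 1.2]{Bra}, where \eqref{quotient} is claimed for every $U\neq0$, a suitable $\lambda$, and all $t\in(0,\tau)$. The next proposition explains the two restrictions. Let $D$ be the density of states, that is, the density of the image of $dp$ under $\epsilon$, and let $D_*:=\operatorname{ess\,sup}D$.

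\begin{proposition}\label{prop.limits}
Let $U\neq0$. In (b) and (c), let $\lambda\in\R^2$ and $\tau>0$ be arbitrary, and let $f_\delta:\R^d\times\T^d\times[0,\tau]\to[0,\eta^{-1}]$ be $C^1$ solutions of \eqref{be} with $f_\delta(0)\neq F_\lambda$.
\begin{enumerate}[(a)]
\item Condition \eqref{unstable} holds for some $\lambda$ if and only if $|U|D_*>\eta$. Moreover, $D_*=\infty$ for $d\leq2$, and $D_*\leq3/(\pi^2\epsilon_0)$ for $d\geq3$.
\item If $|U|D_*<\eta$ and $\theta\leq1$, the quotient in \eqref{quotient} tends to zero for all $x,p,t$.
\item Suppose that the $f_\delta$ are analytic and that their data have uniformly bounded holomorphic extensions to a fixed strip $|\im x|,|\im p|<\rho$. If $\theta<1$, the quotient tends to zero for all $x,p$ and all sufficiently small $t$.
\end{enumerate}
\end{proposition}

\begin{remark}
By (a) and (b), Lemma 5.3 and Theorem 1.2 of \cite{Bra} fail for $d\geq3$ and small $|U|$, for example for $U=\eta=1$ and $\epsilon_0=\frac12$. Small times are not reached by the proof given there either: it concludes for $t>\tau_{\min}(\nu)$, whereas its remainder estimate is derived only for $t<\tau_{\min}(\nu)/2$. We leave open whether, under \eqref{unstable} and for $\theta<1$, a family outside the class in (c) can satisfy \eqref{quotient} for all $t\in(0,\tau)$.
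\end{remark}

On the whole space, the density may tend to zero, and $\F_f$ is not analytic in the moments at the vacuum. Our existence proof covers this case as well.

\begin{theorem}\label{thm.space}
Let $\lambda^0:\R^d\to\R^2$ be analytic with $\lambda_1^0$ bounded, and put $F^0(x,p):=F_{\lambda^0(x)}(p)$ and $m(x):=m_{\lambda^0(x)}$. Assume that, for some $C_0,\nu>0$,
\begin{equation}\label{hyp1}
|\pa_x^an_{F^0}|+|\pa_x^aE_{F^0}|\leq C_0\,m\,a!\,\nu^{-|a|}\quad\text{on }\R^d\text{ for all }a\neq0.
\end{equation}
Then there are $\delta,T,\tilde C,\tilde\nu>0$ with the following property. Let $f_0=F^0+g_0$ be analytic with values in $[0,\eta^{-1}]$, and suppose that on $\R^d$
\begin{align}
\av{|\pa_x^a\pa_p^bg_0|}&\leq C_0\,n_{f_0}(1-\eta n_{f_0})\,a!\,b!\,\nu^{-|a|-|b|}\quad\text{for all }(a,b)\neq0,\label{hyp2}\\
|n_{g_0}|+|E_{g_0}|&\leq\delta m.\label{hyp3}
\end{align}
Then \eqref{be} has exactly one analytic solution on $\R^d\times\T^d\times[0,T)$ with initial datum $f_0$, and it satisfies
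\begin{equation}\label{bounds}
|\pa_x^a\pa_p^bf|\leq\tilde C\,a!\,b!\,\tilde\nu^{-|a|-|b|}\quad\text{for all }a,b\in\mathbb N_0^d.
\end{equation}
\end{theorem}

This contains \cite[Theorems 1.5 and 1.7]{Bra}. Those results assume in addition that $U\geq0$ and that the derivatives of $n_{g_0}$ and $E_{g_0}$ are small.

Theorems \ref{thm.torus} and \ref{thm.space} are proved in Sections \ref{sec.norms}--\ref{sec.local}, without using any result of \cite{Bra,Bra17} or any Cauchy--Kovalevskaya theorem. There are two ingredients. The first is a norm on Taylor series in $(x,p,t)$ in which integration in time gains a derivative by a shift of indices. This is a form of the classical majorant method; compare \cite{Gar65,Wag79,Cha09}. The second is the addition formula \eqref{addition}, by which the equation for $(f-F_\lambda)/m_\lambda$ has uniformly holomorphic coefficients. The ideas of working at one point $x$ at a time and of measuring perturbations in units of $n(1-\eta n)$ come from \cite{Bra}. Theorem \ref{thm.ill} is proved in Section \ref{sec.ill}, and Proposition \ref{prop.limits} in the appendix.

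\section{Analytic norms}\label{sec.norms}

We denote by $|\cdot|$ the maximum norm of a vector and the length of a multi-index. Fix $x_0\in\R^d$, put $q:=2d+1$, and let
\[
P(\rho):=\{(x,p)\in\C^d\times(\C^d/\Z^d):\ |x-x_0|<\rho,\ |\im p|<\rho\}.
\]
The symbols $\pa_i$ and $\pa^\beta$ stand for derivatives in the $2d$ variables $(x,p)$.

\begin{definition}
For $r,T>0$, let $\Omega:=P(r/q)\times\{t\in\C:|t|<T/q\}$. The space $\A$ consists of the holomorphic functions $h$ on $\Omega$ that are real at real points and satisfy
\[
\|h\|:=\sum_{\beta\in\mathbb N_0^{2d}}\sum_{j\geq0}\frac{r^{|\beta|}T^j}{(|\beta|+j)!}\sup_{p\in\T^d}|\pa^\beta\pa_t^jh(x_0,p,0)|<\infty.
\]
We put $\|h\|_1:=\|h\|+\sum_{i=1}^{2d}\|\pa_ih\|$ and $Jh:=\int_0^th\,ds$.
\end{definition}

\begin{lemma}\label{lem.algebra}\leavevmode
\begin{enumerate}[(i)]
\item $\A$ is a Banach algebra, $\sup_\Omega|h|\leq\|h\|$, and $\|\av h\|\leq\|h\|$.
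\item $\|Jh\|_1\leq(1+2d/r)\,T\,\|h\|$.
\item Let $h=h(x,p)$ be holomorphic with $|h|\leq K$ on $P(\rho)$, and let $r\leq\rho/2$. Then the terms of $\|h\|$ with $\beta\neq0$ add up to at most $4^dK\cdot2r/\rho$. In particular, $\|h\|\leq(1+4^d)K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\kappa=(\beta,j)$. Since $|\kappa|!\leq q^{|\kappa|}\kappa!$, Taylor expansion at $(x_0,\re p,0)$ gives $\sup_\Omega|h|\leq\|h\|$. Hence Cauchy sequences converge uniformly on $\Omega$, and then in norm by Fatou's lemma. The Leibniz rule and $\binom{\kappa}{\kappa'}\leq\binom{|\kappa|}{|\kappa'|}$ give $\|gh\|\leq\|g\|\|h\|$. The bound for $\av h$ holds term by term.

(ii) The terms of $\|Jh\|$ and $\|\pa_iJh\|$ with $j=0$ vanish. The term $(\beta,j+1)$ of $\|Jh\|$ is at most $T$ times the term $(\beta,j)$ of $\|h\|$. The term $(\beta,j+1)$ of $\|\pa_iJh\|$ equals $T/r$ times the term $(\beta+e_i,j)$ of $\|h\|$.

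(iii) By Cauchy's estimates and $\beta!\leq|\beta|!$, the term $(\beta,0)$ is at most $K(r/\rho)^{|\beta|}$. For $\beta\neq0$ this is at most $K(2r/\rho)2^{-|\beta|}$, and $\sum_\beta2^{-|\beta|}=4^d$.
\end{proof}

\section{BGK-type collision operator}\label{sec.bgk}

We first recall why $\F_f$ is well defined. The argument is the usual convex duality for moment problems, as in \cite{Lev96}.

\begin{lemma}\label{lem.moments}
The map $\lambda\mapsto\av{\psi F_\lambda}$ is an analytic diffeomorphism of $\R^2$ onto an open set. If $c>0$ and $h:\T^d\to[c,\eta^{-1}-c]$ is continuous, then $\av{\psi h}=\av{\psi F_\lambda}$ for some $\lambda$ with $|\lambda|\leq C(c)$.
\end{lemma}

\begin{proof}
The map is the gradient of $S(\lambda):=\eta^{-1}\av{\log(1+\eta e^{\lambda\cdot\psi})}$. The Hessian $\av{w_\lambda\,\psi\otimes\psi}$ is positive definite, which proves the first claim. Since $\log(1+\eta e^z)\geq\max\{z,0\}-C$, we have
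\[
S(\lambda)-\lambda\cdot\av{\psi h}\geq c\av{|\lambda\cdot\psi|}-C,
\]
and $\av{|\lambda\cdot\psi|}$ is a norm on $\R^2$. So the left-hand side has a minimizer, at which $\av{\psi F_\lambda}=\av{\psi h}$. The minimum is at most $S(0)$, which bounds $|\lambda|$.
\end{proof}

The constants in the next lemma do not depend on $\lambda_0$. This is what allows us to approach the vacuum.

\begin{lemma}\label{lem.G}
For every $\Lambda>0$ there are $\sigma,C>0$ such that the following holds whenever $|\lambda_1|\leq\Lambda$. There is a holomorphic function $G_\lambda(v,p)$ on $\{v\in\C^2:|v|<4\sigma\}\times\{|\im p|<\sigma\}$, real at real points, with $|G_\lambda|\leq C$, $G_\lambda(0,\cdot)=0$ and
\begin{equation}\label{G}
\F_f=F_\lambda+m_\lambda G_\lambda(v,\cdot)\quad\text{if }\av{\psi(f-F_\lambda)}=m_\lambda v,\quad v\in\R^2,\ |v|<4\sigma.
\end{equation}
Moreover, $F_\lambda$ is holomorphic and bounded by $C$ for $|\im p|<\sigma$.
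\end{lemma}

\begin{proof}
The Fermi function $\Phi(z):=1/(\eta+e^{-z})$ satisfies
\begin{equation}\label{addition}
\Phi(z+\zeta)-\Phi(z)=\Phi(z)(1-\eta\Phi(z))\,\frac{e^\zeta-1}{1+\eta\Phi(z)(e^\zeta-1)}.
\end{equation}
For real $z$ and complex $|\zeta|\leq\frac12$, the fraction has modulus at most $2$, because $0<\eta\Phi(z)<1$ and $|e^\zeta-1|\leq\frac23$. Take
\[
z=\lambda\cdot\psi(\re p),\qquad\zeta=\xi\cdot\psi(p)+\lambda_1\big(\epsilon(p)-\epsilon(\re p)\big),\qquad\xi\in\C^2.
\]
We obtain $\sigma_0=\sigma_0(\Lambda)>0$ such that $F_{\lambda+\xi}(p)$ is holomorphic for $|\xi|,|\im p|<\sigma_0$, with
\[
|F_{\lambda+\xi}(p)-F_\lambda(\re p)|\leq2w_\lambda(\re p).
\]
In particular, $F_\lambda$ is bounded there. The functions $\log\Phi$ and $\log(1-\eta\Phi)$ are $1$-Lipschitz on $\R$. Hence $F_\lambda$ and $1-\eta F_\lambda$ are comparable to their means, and $C^{-1}m_\lambda\leq w_\lambda\leq Cm_\lambda$ on $\T^d$ with $C=C(\Lambda)$. It follows that
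\[
\Gamma(\xi,p):=\frac{F_{\lambda+\xi}(p)-F_\lambda(p)}{m_\lambda}\qquad\text{and}\qquad\Theta(\xi):=\av{\psi\,\Gamma(\xi,\cdot)}
\]
are holomorphic and bounded in terms of $\Lambda$ for $|\xi|,|\im p|<\sigma_0$.

Now $\Theta(0)=0$ and $\Theta'(0)=m_\lambda^{-1}\av{w_\lambda\,\psi\otimes\psi}\geq C^{-1}\av{\psi\otimes\psi}>0$, while Cauchy's estimates bound $\Theta''$ for $|\xi|\leq\sigma_0/2$. By the inverse function theorem, $\Theta$ has a holomorphic local inverse on $|v|<4\sigma$, where $\sigma\leq\sigma_0$ depends only on $\Lambda$. This inverse is real for real $v$. Set $G_\lambda(v,p):=\Gamma(\Theta^{-1}(v),p)$.
\end{proof}

\begin{corollary}\label{cor.lip}
Let $|\lambda_1|\leq\Lambda$. Let $\mathcal B$ be a Banach algebra of functions of $p$ and further variables, whose norm dominates the supremum norm. Assume that every bounded holomorphic $g(p)$ on $|\im p|<\sigma$ that is real on $\T^d$ belongs to $\mathcal B$, with $\|g\|\leq L\sup|g|$. Then $v\mapsto G_\lambda(v,\cdot)$ is a Lipschitz map from $\{v\in\mathcal B^2:\|v_0\|,\|v_1\|\leq3\sigma\}$ to $\mathcal B$, with a constant depending only on $\Lambda$ and $L$.
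\end{corollary}

\begin{proof}
Expand $G_\lambda=\sum_{a\neq0}g_a(p)v^a$. Cauchy's estimates give $\|g_a\|\leq LC(4\sigma)^{-|a|}$, and $\|v^a-\tilde v^a\|\leq|a|(3\sigma)^{|a|-1}\max_i\|v_i-\tilde v_i\|$. Sum over $a$.
\end{proof}

\section{Local well-posedness by a space local contraction}\label{sec.local}

Both existence theorems are special cases of the following statement.

\begin{proposition}\label{prop.main}
Let $\Lambda,\rho,K>0$, and let $\sigma=\sigma(\Lambda)$ be as in Lemma \ref{lem.G}. Let $f_0:\R^d\times\T^d\to\R$. Assume that for every $x_0\in\R^d$ there is $\lambda\in\R^2$ with $|\lambda_1|\leq\Lambda$ such that $\phi_0:=(f_0-F_\lambda)/m_\lambda$ extends holomorphically to $P(\rho)$ and
\[
\sup_{P(\rho)}|\phi_0|\leq K,\qquad|\av{\psi\phi_0(x_0,\cdot)}|\leq\sigma.
\]
Then \eqref{be} has exactly one analytic solution on $\R^d\times\T^d\times[0,T')$ with initial datum $f_0$, and it satisfies \eqref{bounds}. The constants $T',\tilde C,\tilde\nu>0$ depend only on $\Lambda,\rho,K$.
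\end{proposition}

\begin{proof}
\emph{Step 1: existence near $x_0$.} All constants in this step depend only on $\Lambda,\rho,K$. Put $f=F_\lambda+m_\lambda\phi$. By \eqref{G}, as long as $|\av{\psi\phi}|<4\sigma$, the Cauchy problem for \eqref{be} reads $\phi=\phi_0+JR(\phi)$, where
\[
R(\phi):=-u\cdot\na_x\phi+U\na_x\av\phi\cdot\na_p(F_\lambda+m_\lambda\phi)+\gamma n(1-\eta n)\big(G_\lambda(\av{\psi\phi},\cdot)-\phi\big)
\]
and $n=\av{F_\lambda+m_\lambda\phi}$. Note that $m_\lambda\leq1/(4\eta)$ and that no negative power of $m_\lambda$ occurs.

We may assume $\rho\leq\sigma$. For $r\leq\rho/4$, Lemma \ref{lem.algebra}(iii) and Cauchy's estimates bound $\|\psi_i\|_1$, $\|F_\lambda\|_1$ and $\|\phi_0\|_1$ by a constant $K_1$. They also show that Corollary \ref{cor.lip} applies to $\A$ and that $\|\av{\psi_i\phi_0}\|\leq\sigma+Cr$. Fix $r$ so small that $Cr\leq\sigma$. None of these bounds involves $T$.

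The set
\[
Z:=\{\phi\in\A:\ \|\phi\|_1\leq K_1+1,\ \ \|\av{\psi_i\phi}\|\leq3\sigma\text{ for }i=0,1\}
\]
is complete for $\|\cdot\|_1$. The expression $R(\phi)$ is a polynomial in $\phi$, $\av\phi$, their first derivatives, and $G_\lambda(\av{\psi\phi},\cdot)$. By Lemma \ref{lem.algebra}(i) and Corollary \ref{cor.lip}, it is therefore bounded and Lipschitz from $(Z,\|\cdot\|_1)$ to $\A$, uniformly in $T$. Lemma \ref{lem.algebra}(ii) gives
\[
\|JR(\phi)\|_1\leq CT,\qquad\|JR(\phi)-JR(\tilde\phi)\|_1\leq CT\|\phi-\tilde\phi\|_1\qquad\text{for }\phi,\tilde\phi\in Z.
\]
For small $T$, the map $\phi\mapsto\phi_0+JR(\phi)$ thus sends $Z$ into itself with Lipschitz constant $\frac12$. Its fixed point yields a solution $f$ that is holomorphic and bounded by a constant on $\Omega$. Put $T':=T/q$. Cauchy's estimates give \eqref{bounds} at $x=x_0$ for $0\leq t<T'$, with $\tilde\nu=r/q$.

\emph{Step 2: uniqueness and gluing.} By Lemma \ref{lem.moments}, $\F_f$ is an analytic function of $\av{\psi f}$ and $p$. Differentiating \eqref{be} $j$ times in $t$ therefore expresses $\pa_t^{j+1}f|_{t=0}$ through $f|_{t=0},\dots,\pa_t^jf|_{t=0}$, by operations that are local in $x$. Let $V\subset\R^d$ be open. Two analytic solutions on $V\times\T^d\times[0,T')$ with the same datum then have the same Taylor series in $t$ at every point $(x,p,0)$, so they coincide. This proves uniqueness. It also shows that the local solutions from Step 1 agree on overlaps, so they define a solution on $\R^d\times\T^d\times[0,T')$.
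\end{proof}

\begin{remark}\label{rem.lip}
Suppose that two data satisfy the hypotheses with the same $\lambda$ at $x_0$. The contraction gives $\|\phi-\tilde\phi\|_1\leq2\|\phi_0-\tilde\phi_0\|_1$. Hence the solutions obey the Lipschitz estimate $\sup_\Omega|f-\tilde f|\leq C\sup_{P(\rho)}|f_0-\tilde f_0|$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm.torus}]
Regard $f_0$ as periodic in $x\in\R^d$. By compactness, it has a bounded holomorphic extension to a strip $|\im x|,|\im p|<\rho$, and $c\leq f_0\leq\eta^{-1}-c$ at real points for some $c>0$. For each $x_0$, Lemma \ref{lem.moments} provides $\lambda$ with $\av{\psi F_\lambda}=\av{\psi f_0(x_0,\cdot)}$ and $|\lambda|\leq\Lambda:=C(c)$. In particular, $m_\lambda$ is bounded below. After decreasing $\rho$ to at most $\sigma$, Proposition \ref{prop.main} applies. By uniqueness, the solution is periodic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.space}]
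Take $\Lambda>\sup|\lambda^0_1|$ and $\delta:=\sigma(\Lambda)$. Given $x_0$, let $\lambda:=\lambda^0(x_0)$, so that $m_\lambda=m(x_0)$. The moment condition of Proposition \ref{prop.main} follows from \eqref{hyp3}. It remains to bound the two summands of
\[
\phi_0=\frac{F^0-F_\lambda}{m_\lambda}+\frac{g_0}{m_\lambda}
\]
on some $P(\rho)$, uniformly in $x_0$ and $g_0$.

The function $v(x):=\av{\psi(F^0(x,\cdot)-F_\lambda)}/m_\lambda$ vanishes at $x_0$. By \eqref{hyp1}, its Taylor series extends it to $|x-x_0|<\rho$ with $|v|\leq C_0((1-\rho/\nu)^{-d}-1)\leq\sigma$, provided that $\rho$ is small. By \eqref{G}, the first summand equals $G_\lambda(v(x),p)$, which is holomorphic and bounded on $P(\rho)$.

For the second summand, \eqref{hyp3} gives $n_{f_0}(1-\eta n_{f_0})\leq(1+\delta)m$. Thus the right-hand side of \eqref{hyp2} is at most $Cm\,a!\,b!\,\nu^{-|a|-|b|}$. This bound on $\av{|\pa_x^a\pa_p^bg_0|}$ also holds for $a=b=0$, since $\av{|g_0|}\leq|n_{g_0}|+\sum_i\av{|\pa_{p_i}g_0|}$. The elementary inequalities $\sup_p|h|\leq\sum_{c\in\{0,1\}^d}\av{|\pa_p^ch|}$ and $(b+c)!\leq2^{|b|}b!$ now yield
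\[
\sup_{p\in\T^d}|\pa_x^a\pa_p^bg_0(x_0,p)|\leq Cm_\lambda\,a!\,b!\,(2/\nu)^{|a|+|b|}.
\]
Hence the Taylor series at the points $(x_0,p)$ extend $g_0/m_\lambda$ to $P(\nu/4)$, with a uniform bound.
\end{proof}

\section{On the ill-posedness near unstable equilibria}\label{sec.ill}

As in \cite{Met05,HaNg16,Bar18}, we follow a rapidly oscillating unstable mode with the help of a sharp bound on the linear flow. The fixed point is taken in a Wiener algebra of the kind used by Duchon and Robert \cite{DuRo88}. The whole collision operator is treated as a perturbation, so only the collisionless linearization is needed.

Fix $\lambda$ with \eqref{unstable}, and drop the index $\lambda$ from $F$, $m$ and $G$. Put $\mu:=U\lambda_1w_\lambda$. Then $\mu>0$, $\av\mu>1$ and $U\pa_{p_1}F=u_1\mu$. For $N\geq1$ we look for a solution
\[
f(x,p,t)=F(p)+\frac mN\,\phi(Nx_1,p,t),
\]
where $\phi(y,p,t)$ is $2\pi$-periodic in $y$. By \eqref{G}, equation \eqref{be} becomes
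\begin{equation}\label{scaled}
\pa_t\phi+NA\pa_y\phi=R_N(\phi),\qquad Ah:=u_1(h-\mu\av h),
\end{equation}
where, with $n=\av F+m\av\phi/N$,
\[
R_N(\phi):=mU\,\pa_y\av\phi\,\pa_{p_1}\phi+\gamma n(1-\eta n)\big(NG(\av{\psi\phi}/N,\cdot)-\phi\big).
\]

\subsection{Linearized equation}

Since $\av\mu>1$, the intermediate value theorem gives $\alpha>0$ such that
\[
\av{\mu\omega}=1\qquad\text{for }\omega:=\frac{u_1^2}{u_1^2+\alpha^2}.
\]
This is the dispersion relation used in \cite{Bra}. Let $\chi:=u_1\mu/(u_1-i\alpha)$. As $\mu$ is even and $u_1$ is odd in $p_1$, we have $\av\chi=1$, and hence $A\chi=i\alpha\chi$. Therefore
\[
\phi^*:=2e^{\alpha N(t-\tau)}\re\big(\chi(p)e^{iy}\big)
\]
solves $\pa_t\phi^*+NA\pa_y\phi^*=0$.

Decrease $\sigma$ so that $|\im u_1|\leq\alpha/2$ on the strip $|\im p|<\sigma$. Then $\mu$ and $\chi$ are holomorphic and bounded there. Write $e_l:=e^{2\pi il\cdot p}$ for $l\in\Z^d$. By shifting contours, every bounded holomorphic $g$ on the strip satisfies
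\begin{equation}\label{fourier}
|\av{e_{-l}\,g}|\leq e^{-3\sigma|l|}\sup|g|.
\end{equation}
The operator $A$ is bounded on $L^2(\T^d)$. The next lemma shows that no solution grows faster than the eigenmode.

\begin{lemma}\label{lem.group}
There is $C>0$ such that for all $s\in\R$ and $l,l'\in\Z^d$,
\[
|\av{e_{-l}\,e^{-isA}e_{l'}}|\leq Ce^{\alpha|s|-3\sigma\Delta},\qquad\Delta:=\min\{|l-l'|,|l|\}.
\]
\end{lemma}

\begin{proof}
Let $h(s):=e^{-isA}e_{l'}$ and $n(s):=\av{h(s)}$, so that $h'=-iu_1(h-\mu n)$. Put
\[
H:=\av{|h|^2/\mu}-|n|^2,\qquad L_\pm:=\av{h/(u_1\mp i\alpha)}.
\]
Then $H'=2\re\av{h'\,\overline{(h-\mu n)}/\mu}=0$. Since $\av\chi=\av{\bar\chi}=1$, we also have $L_\pm'=\pm\alpha L_\pm$. Thus $|H|\leq C$ and $|L_\pm|\leq Ce^{\alpha|s|}$, uniformly in $l'$. Partial fractions give $\av{(1-\omega)h}=\frac\alpha{2i}(L_+-L_-)$, so by the Cauchy--Schwarz inequality,
\[
|n|\leq\frac\alpha2|L_+-L_-|+|\av{\omega h}|\leq Ce^{\alpha|s|}+\av{\mu\omega^2}^{1/2}\big(|H|^{1/2}+|n|\big).
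\]
Because $\av{\mu\omega^2}<\av{\mu\omega}=1$, we conclude that $|n(s)|\leq Ce^{\alpha|s|}$. Finally,
\[
h(s)=e^{-isu_1}e_{l'}+i\int_0^se^{-i(s-s')u_1}u_1\mu\,n(s')\,ds'.
\]
Both $e^{-isu_1}$ and the integral are holomorphic on the strip. They are bounded there by $Ce^{\alpha|s|}$, since $|\im u_1|\leq\alpha/2$. The claim follows from \eqref{fourier}.
\end{proof}

\subsection{Nonlinear equation}

For $j\in\Z$, $l\in\Z^d$ and $0\leq t\leq\tau$, define
\[
W_{j,l}(t):=\exp\big(\alpha N|j|(\tau-t)+\sigma(2-t/\tau)(|j|+|l|)\big).
\]
For $\phi=\sum_{j,l}\phi_{j,l}(t)e^{ijy}e_l$ with continuous coefficients, we now use the norms
\[
\|\phi\|:=\sum_{j,l}\sup_{[0,\tau]}W_{j,l}|\phi_{j,l}|,\qquad\|\phi\|_1:=\sum_{j,l}(1+|j|+|l|)\sup_{[0,\tau]}W_{j,l}|\phi_{j,l}|.
\]
Since $1\leq W_{j+j',l+l'}\leq W_{j,l}W_{j',l'}$, the real functions with $\|\phi\|<\infty$ form a Banach algebra, and $\|\av\phi\|\leq\|\phi\|$. By \eqref{fourier}, Corollary \ref{cor.lip} applies to this algebra with $L$ independent of $N$ and $\tau$. Let
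\[
J_Nh(t):=\int_0^te^{-(t-s)NA\pa_y}h(s)\,ds,
\]
where the exponential acts on the $j$-th Fourier mode in $y$ as $e^{-i(t-s)NjA}$. This operator preserves real functions.

\begin{lemma}\label{lem.duhamel}
We have $\|J_Nh\|_1\leq C\tau\|h\|$, with $C$ independent of $N$ and $\tau$.
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to treat a single mode $h=c(t)e^{ijy}e_{l'}$ with $|c|\leq1/W_{j,l'}$. Lemma \ref{lem.group} gives
\[
W_{j,l'}(t)\,|(J_Nh)_{j,l}(t)|\leq Ce^{-3\sigma\Delta}\int_0^te^{-\sigma(t-s)(|j|+|l'|)/\tau}\,ds\leq\frac{C\tau e^{-3\sigma\Delta}}{1+|j|+|l'|}.
\]
From $|l|\leq|l'|+\Delta$ we get
\[
(1+|j|+|l|)W_{j,l}\leq(1+\Delta)e^{2\sigma\Delta}(1+|j|+|l'|)W_{j,l'}.
\]
Hence $\|J_Nh\|_1\leq C\tau\sum_l(1+\Delta)e^{-\sigma\Delta}\leq2C\tau\sum_l(1+|l|)e^{-\sigma|l|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ill}]
By \eqref{fourier}, $\|\phi^*\|_1\leq K$ with $K$ independent of $N$ and $\tau$. For large $N$, Corollary \ref{cor.lip} and $G(0,\cdot)=0$ show that $R_N$ is bounded and Lipschitz from the ball $\|\phi\|_1\leq K+1$ to the algebra, uniformly in $N$ and $\tau$. By Lemma \ref{lem.duhamel}, there is $\tau_0>0$ such that for $\tau\leq\tau_0$ and all large $N$, the map
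\[
\phi\mapsto\phi^*+J_NR_N(\phi)
\]
is a contraction of the ball $\|\phi-\phi^*\|_1\leq\frac12$. Its fixed point is a classical solution of \eqref{scaled}, analytic in $(y,p)$, with $\phi(0)=\phi^*(0)$. The corresponding $f$ satisfies $|f-F|\leq C/N$, so it takes values in $(0,\eta^{-1})$ for large $N$. Moreover,
\begin{equation}\label{upper}
0<\|f(0)-F\|_{W^{k,\infty}}\leq C_kN^ke^{-\alpha N\tau}.
\end{equation}

For the lower bound, consider the normalized first Fourier mode in $y$,
\[
g_t(p):=\frac{e^{\alpha N(\tau-t)}}{2\pi}\int_0^{2\pi}\phi(y,p,t)e^{-iy}\,dy.
\]
Since $\|\phi-\phi^*\|_1\leq\frac12$ and $\av\chi=1$, it belongs to
\[
\mathcal K:=\Big\{g\in C(\T^d;\C):\ \sum_le^{\sigma|l|}|\av{e_{-l}\,g}|\leq K+1,\ \ |\av g|\geq\tfrac12\Big\}.
\]
This set is compact and consists of nonzero analytic functions. Consequently,
\[
c(\delta):=\min_{g\in\mathcal K,\ p\in\T^d}\|g\|_{L^1(B_{\delta/2}(p))}>0.
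\]
Let $f_\delta$ be the solution for a large $N=N(\delta)$ with $N\geq1/c(\delta)$ and $N\geq2\pi\sqrt d/\delta$. Then $B_\delta(x,p)$ contains the product of a cube of side $2\pi/N$ with $B_{\delta/2}(p)$. The cube covers a full period in $x_1$, so
\[
\|f_\delta(t)-F\|_{L^1(B_\delta(x,p))}\geq\frac mN\Big(\frac{2\pi}N\Big)^dc(\delta)e^{\alpha N(t-\tau)}\geq mN^{-d-2}e^{\alpha N(t-\tau)}.
\]
By \eqref{upper}, the quotient in \eqref{quotient} is at least $mC_k^{-\theta}N^{-d-2-k\theta}e^{\alpha N(t-(1-\theta)\tau)}$. This tends to infinity as $\delta\to0$ if $t>(1-\theta)\tau$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop.limits}}

\begin{proof}[Proof of (a)]
With $\Phi$ as in \eqref{addition},
\begin{equation}\label{dos}
\eta|\lambda_1|\av{w_\lambda}=\int_\R|\lambda_1|\,\eta\Phi'(\lambda_0+\lambda_1e)\,D(e)\,de\leq D_*,
\end{equation}
because $\eta\Phi'$ is a probability density. These integrals are the values of mollifications of $D$, which converge to $D$ in $L^1$ as $|\lambda_1|\to\infty$. Their supremum therefore equals $D_*$, for either sign of $\lambda_1$. This proves the equivalence.

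For $d=1$, the density is $D_1(e)=\pi^{-1}(4\epsilon_0^2-e^2)^{-1/2}$ on $|e|<2\epsilon_0$, which is unbounded. For $d=2$ we have $D=D_1*D_1$, and Fatou's lemma gives $\liminf_{e\to0}D(e)\geq\int D_1^2=\infty$. For $d\geq3$, we use that the Fourier transform of $D$ is $\mathrm J_0(2\epsilon_0\xi)^d$. The Bessel function satisfies $|\mathrm J_0(z)|\leq\min\{1,(2/(\pi|z|))^{1/2}\}$ for real $z$, see \cite[Section 7.31]{Sze75}. Hence
\[
D_*\leq\frac1{2\pi\epsilon_0}\int_0^\infty|\mathrm J_0(z)|^3\,dz\leq\frac3{\pi^2\epsilon_0}.\qedhere
\]
\end{proof}

For the other two parts, write $f=f_\delta$, $F=F_\lambda$ and $\kappa:=\|f(0)-F\|_{L^\infty}$. The numerator in \eqref{quotient} is $O(\delta^{2d})$ and the denominator is at least $\kappa^\theta$. We may therefore assume that $\kappa$ is below any fixed positive threshold.

\begin{proof}[Proof of (b)]
We use the relative entropy method \cite{Daf79}. For small $\kappa$, the datum takes values in a compact subinterval of $(0,\eta^{-1})$. So does $f$, since $f$ and $1-\eta f$ decay along characteristics at most at the exponential rate $\gamma/(4\eta)$.

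Let $s$ be the Legendre transform of $z\mapsto\eta^{-1}\log(1+\eta e^z)$. Then $s'=\Phi^{-1}$, $s''\geq4\eta$ and $s'(F)=\lambda\cdot\psi$. Put
\[
h:=s(f)-s(F)-s'(F)(f-F)\geq2\eta(f-F)^2,\qquad\tilde n:=\av{f-F},\qquad j:=\av{u(f-F)}.
\]
If $Q$ denotes the right-hand side of \eqref{be}, then
\[
(\pa_t+u\cdot\na_x-U\na_xn_f\cdot\na_p)h=(s'(f)-\lambda\cdot\psi)Q+U\lambda_1\na_x\tilde n\cdot u\,(f-F).
\]
Since $\av{\psi Q}=0$, the first term on the right has mean $\av{(s'(f)-s'(\F_f))Q}\leq0$. Using $\pa_t\tilde n+\operatorname{div}_xj=0$, we obtain
\begin{equation}\label{entropy}
\pa_t\Big(\av h-\frac{U\lambda_1}2\tilde n^2\Big)+\operatorname{div}_x\big(\av{uh}-U\lambda_1\tilde nj\big)\leq0.
\end{equation}

Let $B:=\sup_{z\in\R}\av{w_{\lambda+(z,0)}}$, and let $S$ be as in the proof of Lemma \ref{lem.moments}. For all $z\in\R$, Young's inequality and Taylor's formula give
\[
\av h\geq z\tilde n-\big(S(\lambda+(z,0))-S(\lambda)-z\av F\big)\geq z\tilde n-\tfrac12Bz^2.
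\]
Thus $\tilde n^2\leq2B\av h$, and \eqref{dos} yields $\frac12|U\lambda_1|\tilde n^2\leq\eta^{-1}|U|D_*\av h$. As $|U|D_*<\eta$, the density in \eqref{entropy} is comparable to $\av h$, and the flux is at most $C\av h$. Both are bounded, and $\av h\leq C\kappa^2$ at $t=0$. Testing \eqref{entropy} with $e^{-|\cdot-x|}$ and applying Gronwall's lemma, we find
\[
\|f(t)-F\|_{L^2(B_1(x)\times\T^d)}\leq C\kappa\qquad\text{for }0\leq t\leq\tau.
\]
By the Cauchy--Schwarz inequality, the quotient in \eqref{quotient} is at most $C\delta^d\kappa^{1-\theta}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of (c)]
Decrease $\rho$ so that $F$ is also holomorphic and bounded on the strip. Hadamard's three lines theorem, applied on complex lines through real points, gives $|f(0)-F|\leq C\kappa^\theta$ for $|\im x|,|\im p|<(1-\theta)\rho$. For small $\kappa$, Proposition \ref{prop.main} applies on this smaller strip, with constants independent of $\delta$ and with the same $\lambda$ at every point. By uniqueness and Remark \ref{rem.lip} with $\tilde f=F$, we have $|f(t)-F|\leq C\kappa^\theta$ for $t<\min\{T',\tau\}$. For these times the quotient is $O(\delta^{2d})$.
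\end{proof}

\end{document}
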